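\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sm}{\sigma_{\max}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SPCA}{\mathrm{SPCA}}

\title{Pivotal Linear Discriminant Analysis\\ at the Best Polynomial-Time Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tuning-free estimation of the discriminant direction $\beta^*$ and the squared Mahalanobis distance $\Delta^2$ in high dimensions. For an $s$-sparse direction, the main theorem of Fang, Mei, Shi, Xu and Zhao (2023) needs $n\gtrsim\Delta^2s^2\log p$ samples and estimates $\Delta^2$ with relative error $s\sqrt{\log p/n}$. We show that one pivotal cone program needs only $n\gtrsim s\log p$ samples and, for $\Delta\ge1$, has relative error $n^{-1/2}+s\log p/n$. This rate was known to be optimal for $s\le p^{1/2-\delta}$. Our main result covers every sparsity level: for $p\ge n^{1+\gamma}$, no polynomial-time estimator improves the rate by more than a constant factor, unless the bipartite planted clique conjecture fails. The ordinary planted clique conjecture gives the same conclusion up to logarithms. The barrier is computational, since the rate can be beaten with unlimited time. The upper and lower bounds both extend to $\ell_q$ balls.
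\end{abstract}

\section{Introduction}

Two independent samples $X_i^{(\ell)}\sim\cN(\mu^{(\ell)},\Sigma)$, $i=1,\dots,n$, $\ell=0,1$, are observed in $\R^p$. Put $\mu_d=\mu^{(1)}-\mu^{(0)}$ and
\[
\beta^*=\Sigma^{-1}\mu_d,\qquad \Delta^2=\mu_d^\top\Sigma^{-1}\mu_d .
\]
The Bayes classifier thresholds the projection on $\beta^*$, and its error probability is $\Phi(-\Delta/2)$. We ask how well these two parameters can be estimated when $p\gg n$, the direction $\beta^*$ has about $s$ relevant entries, and $\Sigma$ has no special structure.

One line of earlier work concerns tuning. The linear program of Cai and Liu (2011) and the penalized least squares of Mai et al.\ (2012) have a tuning parameter whose proper value depends on the population. Cai and Zhang (2019) remove this dependence with the two-stage AdaLDA rule. Fang et al.\ (2023) remove it with a single convex program, PANDA, which estimates $\beta^*$ and $\Delta$ together. Both analyses require $n$ to grow with $\Delta^2$. The main theorem for PANDA also requires $n$ to grow with $s^2$.

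A second line concerns optimality. Fan et al.\ (2019), the work closest to ours, estimate $\beta^*$ optimally and estimate $\Delta^2\ge 1$ with relative error $n^{-1/2}+s\log p/n$. Their tuning uses bounds on $\Delta$ and $\lambda_{\min}(\Sigma)$. Their lower bound matches this rate only for $s\lesssim p^{1/2-\delta}$. The restriction has a reason: with known covariance, the term $s\log p/n$ can be replaced by $\sqrt p/n$. See Dicker (2014) and Verzelen and Gassiat (2018) for the parallel regression problem.

In this paper we first attain the rates of Fan et al.\ with a pivotal one-stage program. This strengthens the main theorem of Fang et al.\ and weakens its hypotheses. We then show that, under planted clique conjectures, polynomial-time estimators cannot do better at any sparsity level. For bounded eigenvalues and $\Delta\ge1$, the comparison is as follows.
\begin{center}\small
\begin{tabular}{lcccc}\hline
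&Pivotal&Sample size&Relative error for $\Delta^2$&Matching lower bound\\\hline
Fang et al., Thm.~1&yes&$\Delta^2s^2\log p$&$s\sqrt{\log p/n}$&none\\
Cai and Zhang&yes&$\Delta^2s\log p$&$\sqrt{s\log p/n}$&none\\
Fan et al.&no&$s\log p$&$n^{-1/2}+s\log p/n$&$s\le p^{1/2-\delta}$\\
This paper&yes&$s\log p$&$n^{-1/2}+s\log p/n$&all $s$ (computational)\\\hline
\end{tabular}
\end{center}

The estimator and its analysis adapt the square-root Lasso (Belloni et al., 2011; Sun and Zhang, 2012). The lower bound is the main new contribution, and it draws on several known ideas. Reductions from planted clique to sparse principal component analysis go back to Berthet and Rigollet (2013) and Gao et al.\ (2017). We use the Gaussianization of Ma and Wu (2015), and the rejection kernels and random rotations of Brennan et al.\ (2018). Kong and Valiant (2018) match spectral moments to prove statistical lower bounds in dense regression. Nagda and Raghavendra (2025) amplify a small testing advantage for planted clique by smoothing and anticoncentration, and our amplification step is a Gaussian version of that idea.

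\medskip\noindent\textbf{Paper Organization.} Section~\ref{sec:background} recalls PANDA and the hardness conjectures. Section~\ref{sec:method} defines the estimator, Section~\ref{sec:theory} states the results, and Section~\ref{sec:proofs} proves the theorems. Section~\ref{sec:discussion} describes what remains open. Auxiliary proofs are in the appendix.

\medskip\noindent\textbf{Notations.} For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The indicator vector of a set $S$ is $\one_S$, and $e_1$ is the first coordinate vector. A standard Gaussian matrix has i.i.d.\ $\cN(0,1)$ entries. We write $\hat\mu_d$ for the difference of the sample means and $\hat\Sigma$ for the pooled covariance with divisor $2n-2$. We assume $p\ge3$ and set
\[
\sm^2=\max_j\Sigma_{jj},\qquad \hat\sigma_{\max}^2=\max_j\hat\Sigma_{jj},\qquad \rho=\sqrt{\log p/n},\qquad\tau=\sqrt{1+\Delta^2}.
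\]
The positive constants $c,C$ may change from line to line.

\section{Background}\label{sec:background}

\subsection{The PANDA Method}

For $q\in[0,1)$, let $\mathbb B_q(R)=\{\beta:\sum_j|\beta_j|^q\le R\}$, with $0^0=0$. PANDA minimizes $\|\beta\|_1+cx^2$ subject to $\|\hat\Sigma\beta-\hat\mu_d\|_\infty\le20\hat\sigma_{\max}\rho(x+1)$ and $(\beta^\top\hat\Sigma\beta)^{1/2}\le x$, with a data-driven $c$. Theorem~1 of Fang et al.\ (2023) assumes $\beta^*\in\mathbb B_q(R)$, $\|\mu_d\|_\infty\ge a$, $M^{-1}I\preceq\Sigma\preceq MI$, and
\begin{equation}\label{eq:oldn}
n\ge Ca^{-2}\Delta^2\sm^2M^{2+1/(1-q)}R^{2/(1-q)}\log p .
\end{equation}
It bounds the $\ell_1$ error, the $\ell_2$ error and the error for $\Delta^2$ by constant multiples of
\begin{equation}\label{eq:old}
\tau R(\sm M\rho)^{1-q},\qquad \tau\sqrt R(\sm M\rho)^{1-q/2},\qquad(\Delta+\Delta^2)\sm^{1-q/2}M^{3/2-q}R\rho^{1-q}.
\end{equation}
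Their second theorem improves the powers of $R$ in \eqref{eq:oldn} and in the last bound, provided that the conic constraint is active at the solution.

\subsection{Hardness Conjectures}

Algorithms are randomized. They use real arithmetic and unit-cost Gaussian and uniform sampling, as is usual for such reductions, and they may depend on the numbers that define the parameter space. A sequence of testing problems is \emph{hard} if no polynomial-time test has both error probabilities tending to zero along a subsequence. All planted sets below are uniformly random.
\begin{description}
\item[(PC)] If $\kappa=o(\sqrt m)$, it is hard to distinguish the random graph $G(m,1/2)$ from the same graph with a planted $\kappa$-clique.
\item[(BPC)] If $N$ and $m$ are polynomially related, $k'=o(\sqrt N)$ and $k=o(\sqrt m)$, it is hard to distinguish an $N\times m$ matrix of fair bits from the same matrix with a planted $k'\times k$ block of ones.
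\end{description}
These are the planted clique conjecture and its bipartite form; see Brennan and Bresler (2020).

Let $\SPCA(N,m,k,\theta)$ be the problem of testing, from $N$ i.i.d.\ observations,
\[
\cN(0,I_m)\quad\text{against}\quad \cN\big(0,\;I_m+\theta\,\one_S\one_S^\top/k\big),\qquad |S|=k .
\]
We use a third hypothesis only for the dependence on the condition number.
\begin{description}
\item[(NS)] If $N$ and $m$ are polynomially related, $N^{1+\delta}\le k^2\le m^{1-\delta}$ for a fixed $\delta>0$, and $-1+1/N\le\theta<0$, then $\SPCA(N,m,k,\theta)$ is hard.
\end{description}
Kelner et al.\ (2024) and Buhai et al.\ (2024) derive hardness of sparse regression from negative spikes. Hypothesis (NS) is a variant in which the spike has no random signs, and it is less studied than (PC) and (BPC).

\section{The Pivotal Method}\label{sec:method}

Define
\[
\cL(w)=\big\{w^\top\hat\Sigma w+(1-\hat\mu_d^\top w)^2\big\}^{1/2}.
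\]
The population version of $\cL$ has minimizer $\beta^*/\tau^2$ and minimum $1/\tau$. We therefore solve the second-order cone program
\begin{equation}\label{eq:program}
\hat w\in\arg\min_{w\in\R^p}\ \cL(w)+\lambda\|w\|_1,\qquad \lambda=20\,\hat\sigma_{\max}\rho,
\end{equation}
and report
\[
\hat\tau=1/\cL(\hat w),\qquad\hat\beta=\hat\tau^2\hat w,\qquad\hat\Delta^2=\hat\tau^2-1 .
\]
If $\cL(\hat w)=0$, the output is arbitrary.

The program is pivotal because of the following identities. At $w^\circ=\beta^*/(1+\hat\mu_d^\top\beta^*)$, when the denominator is positive,
\begin{equation}\label{eq:pivot}
\cL(w^\circ)=\frac{(1+\beta^{*\top}\hat\Sigma\beta^*)^{1/2}}{1+\hat\mu_d^\top\beta^*},\qquad
\nabla\cL(w^\circ)=\frac{\hat\Sigma\beta^*-\hat\mu_d}{(1+\beta^{*\top}\hat\Sigma\beta^*)^{1/2}} .
\end{equation}
The numerator of the gradient is the residual that PANDA constrains. The denominator cancels its unknown scale $\tau$.

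\section{Statistical Properties}\label{sec:theory}

The upper bound needs one assumption.

\begin{assumption}\label{as:model}
$\beta^*\in\mathbb B_q(R)$ for some $q\in[0,1)$ and $R>0$, and $\lambda_{\min}(\Sigma)\ge1/M$.
\end{assumption}

Define the threshold $\eta=\sm M\tau\rho$ and the effective sparsity $s=R\eta^{-q}$. For $q=0$ we have $s=R$.

\begin{theorem}[Parameter Estimation]\label{thm:upper}
There is an absolute constant $C$ with the following property. Suppose that Assumption~\ref{as:model} holds and
\begin{equation}\label{eq:newn}
n\ge C(1+\sm^2Ms)\log p .
\end{equation}
Then for each $t\in[1,\log p]$, with probability at least $1-Ce^{-t}$,
\begin{align*}
\|\hat\beta-\beta^*\|_1&\le Cs\eta=CR\,(\sm M\tau\rho)^{1-q},\\
\|\hat\beta-\beta^*\|_2&\le C\sqrt s\,\eta=C\sqrt R\,(\sm M\tau\rho)^{1-q/2},\\
|\hat\Delta^2-\Delta^2|&\le C(\Delta+\Delta^2)\sqrt{t/n}+C\tau^2\sm^2M\,\frac{s\log p}{n}.
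\end{align*}
\end{theorem}

No lower bound on $\|\mu_d\|_\infty$, upper bound on $\lambda_{\max}(\Sigma)$ or active constraint is needed. The first two bounds improve \eqref{eq:old} by the factors $\tau^q$ and $\tau^{q/2}$. In the third, $R\rho^{1-q}$ is replaced by $\sqrt{t/n}+R\rho^{2-q}$ when $M$ and $\Delta$ are fixed. Up to constants, \eqref{eq:newn} reads
\[
n/\log p\gtrsim 1+\sm^2(M^{1-q}R\tau^{-q})^{2/(2-q)}.
\]
For $R\ge1$ this follows from \eqref{eq:oldn}, because there $a\le\sm\Delta$ and $\sm^2\le M$.

For the lower bounds, consider the parameter space
\[
\Theta=\big\{(\mu^{(0)},\mu^{(1)},\Sigma):\ \beta^*\in\mathbb B_q(R),\ M^{-1}I\preceq\Sigma\preceq2I,\ D\le\Delta\le2D\big\}.
\]
Put $\bar\eta=MD\rho$ and $\bar s=R\bar\eta^{-q}$, and define
\[
\psi_1=\bar s\bar\eta,\qquad\psi_2=\sqrt{\bar s}\,\bar\eta,\qquad\psi_3=D^2M\,\frac{\bar s\log p}n .
\]
Let $L_1$ and $L_2$ be the $\ell_1$ and $\ell_2$ losses for $\beta^*$, and let $L_3$ be the absolute loss for $\Delta^2$. An estimator has \emph{$L_i$-accuracy $x$} if $\P(L_i\le x)\ge2/3$ at every point of $\Theta$.

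\begin{assumption}\label{as:regime}
For a fixed $\gamma\in(0,1/2)$, we have $n\to\infty$ and $n^{1+\gamma}\le p\le n^{1/\gamma}$. Moreover $M\ge2$, $D\ge1$, $R\ge4D^q$ and $M\bar s\log p\le n$.
\end{assumption}

The numbers $R$, $D$ and $M$ may depend on $n$. When $M\bar s\log p/n$ is below a small constant, Theorem~\ref{thm:upper} gives the accuracies $C\psi_1$, $C\psi_2$ and $C(D^2/\sqrt n+\psi_3)$ on $\Theta$.

The next theorem is unconditional. It turns any better estimator into a test for a sparse spike. Fix
\[
\xi=\gamma/8,\qquad K=\lceil8/\xi\rceil,\qquad N=\lceil n^{1+\xi}\rceil,\qquad m=\lceil n^{1+2\xi}\rceil .
\]

\begin{theorem}[Reduction]\label{thm:reduction}
Suppose that Assumption~\ref{as:regime} holds and $\bar s\ge n^{1/2+\gamma/4}$. Let $1\le k\le\sqrt m$ and $\theta\in[-1+2/M,\,1/2]$ with $|\theta|^K\ge n^{-\xi/4}$. There is $c=c(\gamma)>0$ such that the following holds. If, for some $i\in\{1,2,3\}$, a polynomial-time estimator has $L_i$-accuracy
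\[
c\,\frac{|\theta|^K}{M(1+\theta)}\,\psi_i ,
\]
then $\SPCA(N,m,k,\theta)$ has a polynomial-time test with type I error $O(n^{-4})$ and type II error $o(1)$, uniformly in $k$ and $\theta$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Under Assumption~\ref{as:regime}, the following statements hold for all large $n$. In (a)--(c), $M$ is fixed and the constants depend only on $\gamma$ and $M$.
\begin{enumerate}
\item[(a)] No estimator has $L_1$-accuracy $c\psi_1$, $L_2$-accuracy $c\psi_2$, or $L_3$-accuracy $cD^2/\sqrt n$. If $\bar s\le n^{1/2+\gamma/4}$, no estimator has $L_3$-accuracy $c\psi_3$.
\item[(b)] Under (BPC), every polynomial-time estimator fails to have $L_3$-accuracy
\[
cD^2\Big(\frac1{\sqrt n}+\frac{\bar s\log p}n\Big).
\]
\item[(c)] Under (PC), statement (b) holds with $\bar s\log p$ replaced by $\bar s(\log n)^{-C}$.
\item[(d)] Let $M\ge4$ vary with $n$, and let $\bar s\ge n^{1/2+\gamma/4}$. Under (NS), for each $i\in\{1,2,3\}$, every polynomial-time estimator fails to have $L_i$-accuracy $c\psi_i$, where $c$ depends only on $\gamma$.
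\end{enumerate}
\end{theorem}

Part (a) follows standard arguments; compare Cai and Zhang (2019) and Fan et al.\ (2019). Parts (a) and (b) show that \eqref{eq:program} attains the exact polynomial-time order of all three errors in $n$, $p$, $R$ and $D$. Part (d) adds the exact power of $M$.

Some restriction such as $p\gg n$ is necessary. For $p\le n$, Hotelling's statistic has a noncentral $F$ law with at least $n-1$ denominator degrees of freedom, and after bias correction it has $L_3$-accuracy $CD^2/\sqrt n$.

The restriction to polynomial time is also necessary. We include the following auxiliary fact only to show this, and claim neither novelty nor sharpness for it.

\begin{proposition}\label{prop:gap}
Let $q=0$, $R=s$, $M=2$, $D=1$, $p\ge n$ and $s\log p=o(n)$. With no limit on computation, there is an estimator such that, uniformly on $\Theta$,
\[
L_3=O_P\Big(\frac{\sqrt p}{n}\Big\{1+\frac{(s\log p)^{3/2}}n\Big\}\Big).
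\]
\end{proposition}

For example, take $p=n^{1.1}$ and $s=n^{0.65}$. Then error $n^{-0.45}$ is statistically attainable, while under (BPC) the best polynomial-time error has order $n^{-0.35}\log n$.

\section{Proofs of the Main Results}\label{sec:proofs}

The lemmas stated in this section are proved in Appendix~\ref{app:lemmas}.

\subsection{Proof of Theorem~\ref{thm:upper}}

Put $\varepsilon^2=\sm^2Ms\rho^2$. By \eqref{eq:newn}, we may take $\rho$ and $\varepsilon$ smaller than any given absolute constant. Note that
\begin{equation}\label{eq:ids}
\sm\rho\,s\eta=\tau\varepsilon^2,\qquad\sqrt s\,\eta=\sqrt M\,\tau\varepsilon .
\end{equation}
We work on the following event.

\begin{lemma}\label{lem:events}
With probability at least $1-Ce^{-t}$, we have $0.9\le\hat\sigma_{\max}/\sm\le1.1$ and
\begin{gather}
\|\hat\Sigma\beta^*-\hat\mu_d\|_\infty\le3\sm(1+\Delta)\rho,\label{eq:E1}\\
|\hat\mu_d^\top\beta^*-\Delta^2|+|\beta^{*\top}\hat\Sigma\beta^*-\Delta^2|\le4(\Delta+\Delta^2)\sqrt{t/n},\label{eq:E2}\\
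v^\top\Sigma v\le C\big(v^\top\hat\Sigma v+\sm^2\rho^2\|v\|_1^2\big)\quad\text{for all }v\in\R^p.\label{eq:E3}
\end{gather}
\end{lemma}

By \eqref{eq:E2}, both $1+\hat\mu_d^\top\beta^*$ and $1+\beta^{*\top}\hat\Sigma\beta^*$ equal $\tau^2(1+O(\rho))$. Write $\cL_\circ=\cL(w^\circ)$ and $g=\nabla\cL(w^\circ)$. Then \eqref{eq:pivot} and \eqref{eq:E1} give $\cL_\circ=\tau^{-1}(1+O(\rho))$ and $\|g\|_\infty\le5\sm\rho\le\lambda/2$.

\medskip\noindent\textbf{Upper bound for $v=\hat w-w^\circ$.} Convexity of $\cL$ and optimality of $\hat w$ give
\begin{equation}\label{eq:basic}
-\tfrac\lambda2\|v\|_1\le\cL(\hat w)-\cL_\circ\le\lambda(\|w^\circ\|_1-\|\hat w\|_1)\le\lambda\|v\|_1 .
\end{equation}
Let $S=\{j:|\beta_j^*|>\eta\}$. Since $\beta^*\in\mathbb B_q(R)$,
\begin{equation}\label{eq:tail}
|S|\le s,\qquad\|\beta^*_{S^c}\|_1\le s\eta,\qquad\|\beta^*_{S^c}\|_2\le\sqrt s\,\eta .
\end{equation}
The triangle inequality gives $\|w^\circ\|_1-\|\hat w\|_1\le\|v_S\|_1-\|v_{S^c}\|_1+2\|w^\circ_{S^c}\|_1$. With \eqref{eq:basic}, this yields $\|v\|_1\le4\|v_S\|_1+4\|w^\circ_{S^c}\|_1$. Set $z=\sm\rho\|v\|_1$ and $x=(v^\top\Sigma v)^{1/2}$. Using $\|v_S\|_1\le\sqrt{sM}\,x$ and \eqref{eq:ids}, we get
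\begin{equation}\label{eq:z}
z\le4\varepsilon x+8\varepsilon^2/\tau .
\end{equation}
Next, expand the quadratic function $\cL^2$ at $w^\circ$ and apply \eqref{eq:basic}:
\[
v^\top\hat\Sigma v+(\hat\mu_d^\top v)^2=\cL(\hat w)^2-\cL_\circ^2-2\cL_\circ g^\top v\le3\cL_\circ\lambda\|v\|_1+\lambda^2\|v\|_1^2 .
\]
By \eqref{eq:E3}, $x^2\le C(z/\tau+z^2)$. Inserting this into the square of \eqref{eq:z} gives
$z^2\le C\varepsilon^2(z/\tau+z^2)+C\varepsilon^4/\tau^2$.
Since $\varepsilon$ is small, $z\le C\varepsilon^2/\tau$ and hence $x\le C\varepsilon/\tau$. By \eqref{eq:ids},
\begin{equation}\label{eq:v}
\tau^2\|v\|_1\le Cs\eta,\qquad\tau^2\|v\|_2\le C\sqrt s\,\eta .
\end{equation}

\noindent\textbf{Upper bound for $|\hat\Delta^2-\Delta^2|$.} By \eqref{eq:basic}, $|\cL(\hat w)-\cL_\circ|\le Cz\le C\varepsilon^2/\tau$. Thus $\hat\tau^2=\cL_\circ^{-2}(1+O(\varepsilon^2))$. By \eqref{eq:pivot} and \eqref{eq:E2}, $|\cL_\circ^{-2}-\tau^2|\le C(\Delta+\Delta^2)\sqrt{t/n}$. The third bound follows.

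\medskip\noindent\textbf{Upper bounds for $\hat\beta-\beta^*$.} We have
\[
\hat\beta-\beta^*=\hat\tau^2v+\zeta\beta^*,\qquad\zeta=\frac{\hat\tau^2}{1+\hat\mu_d^\top\beta^*}-1=O(\rho+\varepsilon^2).
\]
The terms $\hat\tau^2v$ and $\zeta\beta^*_{S^c}$ are controlled by \eqref{eq:v} and \eqref{eq:tail}. If $S$ is nonempty, then $s\ge1$. As $\sm^2M\ge1$, this gives $\rho\le\varepsilon$. Hence $|\zeta|\,\|\beta_S^*\|_2\le C\varepsilon\sqrt M\Delta\le C\sqrt s\,\eta$, and $|\zeta|\,\|\beta^*_S\|_1\le Cs\eta$ by Cauchy--Schwarz. \qed

\subsection{Proof of Theorem~\ref{thm:reduction}}

Constants now depend on $\gamma$, and $n$ is large. We divide the support of $\beta^*$ into many small blocks, each carrying its own covariance spike. An accurate estimator then has a small advantage on a single block, and we amplify that advantage.

Put $n_1=2n+1$ and $c_0=\xi^2\gamma^2/24$.

\begin{lemma}\label{lem:embed}
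Let Assumption~\ref{as:regime} hold. Let $S_1,\dots,S_T$ be disjoint $k$-subsets of $\{1,\dots,p-1\}$ with $kT\le\bar s/2$. Let $\theta_1,\dots,\theta_T\in[-1+2/M,1/2]$ and $0\le h\le\sqrt{c_0\log p}$. Suppose that $Y\in\R^{n_1\times(p-1)}$ has independent Gaussian rows with covariance $I+\sum_j\theta_j\one_{S_j}\one_{S_j}^\top/k$. Its first row has mean $h\sum_j\one_{S_j}$, and its other rows are centered.

There is a polynomial-time map, depending only on $n,p,D$, that turns $Y$ into a two-class sample from a point of $\Theta$, up to total variation $e^{-cn}$. At that point,
\[
\Delta^2=D^2\Big(1+\frac{h^2k}{4n}F\Big),\qquad
(\beta^*_2,\dots,\beta^*_p)^\top=-\frac{Dh}{2\sqrt n}\sum_{j=1}^T\frac{\one_{S_j}}{1+\theta_j},\qquad\text{where }F=\sum_{j=1}^T\frac1{1+\theta_j}.
\]
\end{lemma}

Take $h^2=c_0\log p$ and $T=\lfloor\bar s/(2k)\rfloor$. Then $\bar s/4\le kT\le\bar s/2$ and $n^\xi/4\le T\le n$.

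\medskip\noindent\textbf{Step 1: Two priors with matching moments.} Let $J\sim\mathrm{Bin}(K,1/2)$. Let $\pi_0$ and $\pi_1$ be the laws of $J/K$ given that $J$ is even and odd, respectively. For any function $g$,
\[
\int g\,d(\pi_0-\pi_1)=2^{1-K}\sum_{j=0}^K(-1)^j\binom Kj g(j/K).
\]
This finite difference vanishes for polynomials of degree less than $K$. For $g(u)=1/(1+\theta u)$, its absolute value is
\[
d:=\frac{2^{1-K}K!\,(|\theta|/K)^K}{\prod_{j=1}^K(1+\theta j/K)}\ \ge\ c\,\frac{|\theta|^K}{1+\theta}.
\]
Under prior $b\in\{0,1\}$, choose the disjoint sets $S_j$ uniformly and set $\theta_j=\theta u_j$, with $u_j$ i.i.d.\ from $\pi_b$. The means of $F$ under the two priors differ by $Td$. Its standard deviation is at most $2\sqrt T/(1+\theta)$. This is $o(Td)$, because $\sqrt T|\theta|^K\ge n^{\xi/4}/2$.

Apply the assumed estimator to the output of Lemma~\ref{lem:embed}. If the constant in the theorem is small enough, we can estimate $F$ to within $Td/4$ with probability at least $2/3-o(1)$. For $i=3$, this follows from the formula for $\Delta^2$. For $i\in\{1,2\}$, use the sum of the $kT$ largest values among $|\beta_2|,\dots,|\beta_p|$. This seminorm is at most $(kT)^{1-1/i}\|\beta\|_i$, and at $\beta^*$ it equals $DhkF/(2\sqrt n)$.

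Compare the estimate of $F$ with the midpoint of the two means. This gives a polynomial-time test $\Psi(Y)\in\{0,1\}$ whose expectations under the two priors differ by at least $1/4$.

\medskip\noindent\textbf{Step 2: From $T$ spikes to one.} Let $p_1=p-1-(T-1)k$, so that $p_1-k\ge p/2$. Let $Q_u$ be the law on $\R^{n_1\times p_1}$ of the form described in Lemma~\ref{lem:embed}, with a single block of strength $\theta u$.

Define a test $\Psi_1$ on such matrices as follows. Choose $j\in\{1,\dots,T\}$ uniformly. Simulate $T-1$ further blocks of $k$ columns, drawing the strengths of $j-1$ of them from prior $1$ and the rest from prior $0$. Append them to the input, permute all columns uniformly, and apply $\Psi$. The law of the result does not depend on the order of the input columns. Telescoping over $j$ gives
\begin{equation}\label{eq:hybrid}
\Big|\int\E_{Q_u}\Psi_1\;d(\pi_0-\pi_1)(u)\Big|\ge\frac1{4T}\ge\frac1{4n}.
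\end{equation}

\noindent\textbf{Step 3: Creating the mean without knowing the support.} Under $Q_u$ the first row has mean $h\one_S$, whereas an SPCA sample is centered. We shift every column and hide the unwanted shifts among new columns. Let $\varphi$ be the standard normal density.

\begin{lemma}\label{lem:kernel}
Let $0<\alpha\le1/2$ and $0<h\le\sqrt{\log(1/\alpha)}$. Let $\nu_{\alpha,h}$ have density proportional to $(\varphi(x)-\alpha\varphi(x-h))_+$. The total variation distance between $\alpha\,\cN(h,1)+(1-\alpha)\nu_{\alpha,h}$ and $\cN(0,1)$ is at most $\exp\{-\log^2(1/\alpha)/(8h^2)\}$. Rejection sampling draws from $\nu_{\alpha,h}$ in $n$ trials, except with probability at most $2^{-n}$.
\end{lemma}

Take $\alpha=n^{-\xi}$. Since $\log n\ge\gamma\log p$, the choice of $c_0$ makes this distance at most $p^{-3}$.

Given $X\in\R^{n_1\times m}$, add $h$ to each entry of its first row. Draw $B\sim\mathrm{Bin}(p_1-k,\alpha)$. Append $B-(m-k)$ columns whose first entry is $\cN(h,1)$, and $p_1-k-B$ columns whose first entry has law $\nu_{\alpha,h}$. The new entries are independent, and those outside the first row are $\cN(0,1)$. Apply $\Psi_1$, and output $0$ if the construction fails. As $\E B\ge n^{1+7\xi}/2\gg m$, failure has probability at most $e^{-cn}$. Let $\phi(X)\in[0,1]$ be the expected output given $X$.

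Suppose that the rows of $X$ are i.i.d.\ $\cN(0,I+\theta u\one_S\one_S^\top/k)$. After the shift, the columns in $S$ have the law prescribed by $Q_u$. They are independent of the other $p_1-k$ columns, of which exactly $B$ have first entry $\cN(h,1)$. Up to their order, those other columns are therefore i.i.d., with first entry distributed as $\alpha\,\cN(h,1)+(1-\alpha)\nu_{\alpha,h}$. Hence, for every $S$ and $u$,
\begin{equation}\label{eq:pad}
\E\phi(X)=\E_{Q_u}\Psi_1+O(p^{-2}).
\end{equation}

\noindent\textbf{Step 4: Amplification.} Let $G$ be an $n_1\times m$ standard Gaussian matrix. Let $U$ be uniformly distributed over the $n_1\times N$ matrices with orthonormal rows. For $X\in\R^{n_1\times m}$ and $V\in\R^{N\times m}$, define
\[
f(X)=\int\E_G\,\phi\big(\sqrt u\,X+\sqrt{1-u}\,G\big)\,d(\pi_0-\pi_1)(u),\qquad H(V)=\E_Uf(UV).
\]
Then $|f|\le1$. Two runs of Step 3, one with $u\sim\pi_0$ and one with $u\sim\pi_1$, give an unbiased estimate of $H(V)$ with values in $[-1,1]$. Let $\hat H$ be the average of $n^5$ such estimates, independent given $V$. By Hoeffding's inequality,
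\begin{equation}\label{eq:mc}
\P\big(|\hat H-H(V)|>n^{-2}/2\big)\le2e^{-n/8}.
\end{equation}
Our test for the SPCA sample $V$ rejects when $|\hat H|>n^{-2}$. It runs in polynomial time. Its analysis uses the fact that averaging over $U$ damps high Hermite degrees.

\begin{lemma}\label{lem:smooth}
Let $g:\R^{n_1\times m}\to[-1,1]$ be measurable, and let $Z$ be an $N\times m$ standard Gaussian matrix. The part of $\E_Ug(UZ)$ of Hermite degree at least $2K$ has second moment at most $Cn^{-8}$.
\end{lemma}

\noindent\textbf{Type I error.} Here $V=Z$. Write $f_r$ and $\phi_r$ for the Hermite components of degree $r$. Mehler's formula gives
\[
f_r=\phi_r\int u^{r/2}\,d(\pi_0-\pi_1)(u),
\]
which vanishes for even $r<2K$. The degree-$r$ component of $H$ is $\E_Uf_r(UZ)$. It vanishes for odd $r$, since $U$ and $-U$ have the same law. So $H$ has no component of degree below $2K$, and Lemma~\ref{lem:smooth} gives $\E H^2\le Cn^{-8}$. By Markov's inequality and \eqref{eq:mc}, the test rejects with probability $O(n^{-4})$.

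\medskip\noindent\textbf{Type II error.} Fix $S$ and write $V=Z\Lambda^{1/2}$, where $\Lambda=I+\theta\one_S\one_S^\top/k$. For each $U$, the rows of $\sqrt u\,UV+\sqrt{1-u}\,G$ are i.i.d.\ $\cN(0,I+\theta u\one_S\one_S^\top/k)$. By \eqref{eq:hybrid} and \eqref{eq:pad}, $|\E H(V)|\ge1/(5n)$.

Apply Lemma~\ref{lem:smooth} to $g(X)=f(X\Lambda^{1/2})$. It gives
\[
H(V)=P(Z)+E(Z),\qquad \deg P<2K,\qquad \E\,E(Z)^2\le Cn^{-8}.
\]
The polynomial $P$ has the same mean as $H(V)$, so $(\E P^2)^{1/2}\ge1/(5n)$. The inequality of Carbery and Wright (2001, Theorem~8) states that a nonzero polynomial of degree at most $r$, in any number of independent standard Gaussian variables, satisfies
\[
\P\big(|P|\le x\,(\E P^2)^{1/2}\big)\le Crx^{1/r}\qquad(x>0),
\]
with $C$ absolute. Hence $\P(|P(Z)|\le2n^{-2})\le CK(10/n)^{1/(2K)}=o(1)$. Also $\P(|E(Z)|>n^{-2}/2)=O(n^{-4})$. Together with \eqref{eq:mc}, this shows that $|\hat H|>n^{-2}$ with probability $1-o(1)$. None of these bounds depends on $k$, $\theta$ or $S$. \qed

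\subsection{Proof of Theorem~\ref{thm:lower}}

\noindent\textbf{Part (a).} Since $M$ is fixed and $R\ge4D^q$, we have $4\le\bar s\le n$ for large $n$. Use Lemma~\ref{lem:embed} with $T=1$, $k=\lfloor\bar s/2\rfloor$ and $\theta_1=0$. Only the first row of $Y$ is informative, and its law is $\cN(h\one_S,I)$.

There are at least $\exp\{ck\log(p/k)\}$ sets $S$ of size $k$ whose pairwise symmetric differences exceed $k/2$ (Massart, 2007, Lemma~4.10). Here $\log(p/k)\ge c\log p$. The pairwise Kullback--Leibler divergences are at most $kh^2$. For $i=1,2$, the corresponding directions are separated in $\ell_i$ by at least $Dh(k/2)^{1/i}/(2\sqrt n)$. Fano's inequality, with $h^2$ a small multiple of $\log p$, proves the claims for $L_1$ and $L_2$.

Now let $\bar s\le n^{1/2+\gamma/4}$. Compare $h=0$ with the mixture in which $h^2=c_0\log p$ and $S$ is uniform. For an independent copy $S'$ of $S$, the $\chi^2$ divergence is
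\[
\E e^{h^2|S\cap S'|}-1\le\exp\{k^2p^{c_0}/(p-1)\}-1=o(1).
\]
The inequality compares the hypergeometric law with the binomial law, and the limit uses $p^{c_0}\le n^{\gamma/4}$. The two values of $\Delta^2$ differ by $D^2h^2k/(4n)\ge c\psi_3$, which proves the claim for $\psi_3$.

Finally, take $\mu_d=De_1$, and compare $\Sigma=I$ with $\Sigma=(I+cn^{-1/2}e_1e_1^\top)^{-1}$. The Kullback--Leibler divergence between the samples is $O(c^2)$, while $\Delta^2$ changes by $cD^2/\sqrt n$. A small $c$ gives the remaining claim.

\medskip\noindent\textbf{From a planted block to a spike.} We recall the reduction of Brennan et al.\ (2018). Start from an $N'\times m$ bit matrix with $N\le N'\le m$, possibly containing a planted $k'\times k$ block $S'\times S$. Put $h_0^2=1/(50\log m)$. Independently replace each one by a draw from $\cN(h_0,1)$ and each zero by a draw from $\nu_{1/2,h_0}$. By Lemma~\ref{lem:kernel}, up to total variation $O(1/m)$, the result is a standard Gaussian matrix $Z$ under the null and $h_0\one_{S'}\one_S^\top+Z$ under the alternative.

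Multiply on the left by a uniform orthogonal matrix, and call the product $X$. Draw $\chi\sim\chi^2_{N'}$ and put $u=\min\{1,\theta\chi/(h_0^2kk')\}$. Output the first $N$ rows of $\sqrt uX+\sqrt{1-u}\,G$, where $G$ is a fresh standard Gaussian matrix. Suppose that
\begin{equation}\label{eq:strength}
0<\theta\le\frac{kk'}{100N'\log m}.
\end{equation}
Then the truncation in $u$ is active only if $\chi>2N'$, which has probability $o(1)$. Without truncation, the signal is $\sqrt{\theta/k}\,y\one_S^\top$ with $y\sim\cN(0,I_{N'})$. So the output is an instance of $\SPCA(N,m,k,\theta)$, up to total variation $o(1)$.

\medskip\noindent\textbf{Part (b).} Suppose that a polynomial-time estimator has the stated accuracy for infinitely many $n$. By (a), with $c$ small enough, we may assume that $\bar s\ge n^{1/2+\gamma/4}$ along this subsequence. Take $N'=N$, $k'=\lfloor\sqrt N\,n^{-\xi/8}\rfloor$ and $k=\lfloor\sqrt m\,n^{-\xi/8}\rfloor$. Then $kk'/N\sim n^{\xi/4}$, so \eqref{eq:strength} allows $\theta=1/2$. Theorem~\ref{thm:reduction} now contradicts (BPC).

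\medskip\noindent\textbf{Part (c).} Again we may assume $\bar s\ge n^{1/2+\gamma/4}$. Take a graph on $2m$ vertices and let $\kappa=\lfloor\sqrt m/\log m\rfloor$. Use the adjacency matrix between its two halves, so that $N'=m$. A planted clique gives a $(\kappa-k)\times k$ block, where $k\in[\kappa/3,2\kappa/3]$ with probability $1-o(1)$. For all such $k$, \eqref{eq:strength} allows $\theta=10^{-3}(\log m)^{-3}$.

An estimator with $L_3$-accuracy $c\,\theta^K\psi_3$ thus yields, through Theorem~\ref{thm:reduction}, a test for each candidate $k$. Gaussianize the bits once, run the remaining steps for every candidate, and reject if any test rejects. The type I error is $O(1/m+\kappa n^{-4})$. Under the alternative, the test with the correct $k$ rejects with probability $1-o(1)$. This contradicts (PC), and proves (c) with $C=3K$.

\medskip\noindent\textbf{Part (d).} Take $k$ as in (b) and $\theta=-1+2/M$. Then $|\theta|^K/\{M(1+\theta)\}\ge2^{-K-1}$. Since $M\le n$ and $k^2\sim n^{1+7\xi/4}$, the problem $\SPCA(N,m,k,\theta)$ falls under (NS). Theorem~\ref{thm:reduction} completes the proof. \qed

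\section{Conclusion and Discussion}\label{sec:discussion}

One pivotal cone program estimates $\beta^*$ and $\Delta^2$ from a sample whose size is linear in the effective sparsity. Under (BPC), all three of its error bounds have the best order possible in polynomial time, on both sides of $s=\sqrt p$. Proposition~\ref{prop:gap} shows that no purely statistical argument can give this conclusion.

Three questions remain. First, under (PC) alone we lose a power of $\log n$, because the reduction from a clique produces only a spike of size $(\log n)^{-3}$. Second, we do not treat dimensions $n<p\le n^{1+o(1)}$. Third, optimality in $M$ is shown only for $\bar s\ge n^{1/2+\gamma/4}$, and only under (NS).

\appendix
\section{Proofs of the Lemmas}\label{app:lemmas}

We use three standard facts.
\begin{description}
\item[(F1)] For $g\sim\cN(0,I)$ and symmetric $A$, $\P(|g^\top Ag-\tr A|>2\|A\|_F\sqrt x+2\|A\|x)\le2e^{-x}$ (Boucheron et al., 2013, Example~2.12).
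\item[(F2)] For $a\le b$, the singular values of an $a\times b$ standard Gaussian matrix lie within $\sqrt a+x$ of $\sqrt b$, with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek, 2001).
\item[(F3)] If $x\in\R^b$, $y\in\R^a$, $a<b$ and $\|y\|_2\le\|x\|_2$, one can compute a matrix $A$ with orthonormal rows and $Ax=y$. Indeed, extend $y$ to a vector in $\R^b$ of length $\|x\|_2$, and keep the first $a$ rows of a reflection that sends $x$ to it.
\end{description}

\subsection{Proof of Lemma~\ref{lem:events}}
The matrix $\hat\Sigma$ has the law of $(2n-2)^{-1}\sum_{i=1}^{2n-2}Z_iZ_i^\top$ with $Z_i$ i.i.d.\ $\cN(0,\Sigma)$, and $2n-2\ge n$. By (F1), for fixed vectors $a,b$,
\[
|a^\top(\hat\Sigma-\Sigma)b|\le2(a^\top\Sigma a\cdot b^\top\Sigma b)^{1/2}\big(\sqrt{x/n}+x/n\big)
\]
with probability at least $1-2e^{-x}$. Apply this with $x=2\log p$ to the pairs $(e_j,e_j)$ and $(e_j,\beta^*)$ for every coordinate vector $e_j$, and with $x=t$ to $(\beta^*,\beta^*)$. Since $\hat\mu_d-\mu_d\sim\cN(0,2\Sigma/n)$, we also have $\|\hat\mu_d-\mu_d\|_\infty\le3\sm\rho$ and $|(\hat\mu_d-\mu_d)^\top\beta^*|\le2\Delta\sqrt{t/n}$, except with probability $2/p+2e^{-t}$. As $\rho$ is small, these give the bound on $\hat\sigma_{\max}$, \eqref{eq:E1} and \eqref{eq:E2}.

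Theorem~1 of Raskutti et al.\ (2010) gives $\|\hat\Sigma^{1/2}v\|_2\ge\frac14\|\Sigma^{1/2}v\|_2-9\sm\rho\|v\|_1$ for all $v$, with probability at least $1-Ce^{-cn}$. This implies \eqref{eq:E3}. The failure probabilities sum to at most $Ce^{-t}$, since $t\le\log p\le cn$. \qed

\subsection{Proof of Lemma~\ref{lem:embed}}
Let $\Sigma_0$ be the row covariance of $Y$. Put $\mu_0=h\sum_j\one_{S_j}/(2\sqrt n)$ and $\beta_0=\Sigma_0^{-1}\mu_0$. Draw $y\sim\cN(0,I_{2n})$. Except with probability $e^{-cn}$, (F3) gives a $2n\times n_1$ matrix $A$ with orthonormal rows and $Ae_1=y/(2\sqrt n)$. Given $y$, the matrix $AY-y\mu_0^\top$ has i.i.d.\ $\cN(0,\Sigma_0)$ rows. Up to total variation $e^{-cn}$, the rows of $[\,y,\,AY\,]$ are therefore i.i.d.\ $\cN(0,\Sigma)$, where
\[
\Sigma=\begin{pmatrix}1&0\\\mu_0&I\end{pmatrix}\begin{pmatrix}1&0\\0&\Sigma_0\end{pmatrix}\begin{pmatrix}1&\mu_0^\top\\0&I\end{pmatrix}.
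\]
Use $n$ rows as class $0$, and add $De_1$ to the others to form class $1$. Multiplication shows that $\beta^*=D(1+\mu_0^\top\beta_0,\,-\beta_0^\top)^\top$ and $\Delta^2=D^2(1+\mu_0^\top\beta_0)$. Since $\Sigma_0\one_{S_j}=(1+\theta_j)\one_{S_j}$, these are the stated formulas.

It remains to check membership in $\Theta$. We have $(1+\theta_j)^{-1}\le M/2$ and $M\bar s\log p\le n$. So $\|\mu_0\|_2^2$ and $\mu_0^\top\beta_0$ are at most $c_0<0.01$, and $D\le\Delta\le2D$. The middle factor of $\Sigma$ has spectrum in $[2/M,3/2]$, and the outer factors have singular values in $[0.9,1.1]$. Hence $M^{-1}I\preceq\Sigma\preceq2I$. Finally, $D\beta_0$ has at most $\bar s/2$ nonzero entries, each at most $\bar\eta$. Thus $\sum_j|\beta_j^*|^q\le2D^q+R/2\le R$. \qed

\subsection{Proof of Lemma~\ref{lem:kernel}}
Let $g(x)=\varphi(x)-\alpha\varphi(x-h)$ and $\delta=\int g_-$. Then $\int g_+=1-\alpha+\delta$. The density of the mixture minus $\varphi$ equals $g_--\delta g_+/(1-\alpha+\delta)$, so the distance is at most $\delta$. If $g(x)<0$, then
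\[
x-h>\frac{\log(1/\alpha)}h-\frac h2\ge\frac{\log(1/\alpha)}{2h}.
\]
As $g_-(x)\le\varphi(x-h)$, the Gaussian tail bound gives the claimed bound on $\delta$. To sample, draw $x\sim\cN(0,1)$ and accept it with probability $g_+(x)/\varphi(x)$. Each trial succeeds with probability at least $1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:smooth}}
Let $g=\sum_rg_r$ be the Hermite expansion, so that $\sum_r\E g_r^2\le1$. For fixed $U$, the entries of $UZ$ are orthonormal linear functions of $Z$. Hence $g_r(UZ)$ has pure Hermite degree $r$ in $Z$, and $\E_Ug_r(UZ)$ is the degree-$r$ component of $\E_Ug(UZ)$.

Let $U'$ be an independent copy of $U$. Given $U$ and $U'$, the cross-covariance of $UZ$ and $U'Z$ is $\mathcal C=UU'^\top\otimes I_m$. Let $a_r$ be the symmetric coefficient tensor of $g_r$, normalized so that $\|a_r\|_2^2=\E g_r^2$. Wick's formula gives $\E_Z\,g_r(UZ)g_r(U'Z)=\langle a_r,\mathcal C^{\otimes r}a_r\rangle$. Therefore
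\[
\sum_{r\ge2K}\E_Z\big(\E_Ug_r(UZ)\big)^2\le\sum_{r\ge2K}\E\|UU'^\top\|^r\;\E g_r^2\le\E\|UU'^\top\|^{2K},
\]
where we used $\|UU'^\top\|\le1$.

By rotation invariance, $UU'^\top$ has the law of $(WW^\top)^{-1/2}W_1$. Here $W$ is an $n_1\times N$ standard Gaussian matrix and $W_1$ consists of its first $n_1$ columns. By (F2), the norm of this product is at most $6\sqrt{n_1/N}$, except with probability $4e^{-n}$. So $\E\|UU'^\top\|^{2K}\le Cn^{-\xi K}\le Cn^{-8}$. \qed

\section{Proof of Proposition~\ref{prop:gap}}

The estimator is a weighted residual sum of squares, in the spirit of Dicker (2014) and Janson et al.\ (2017). As in Javanmard and Montanari (2014), the unknown covariance enters only through a feasible point of an optimization problem.

Compute $\hat w$ from $\lfloor n/2\rfloor$ observations of each class, and keep its $s$ largest entries in absolute value to obtain $\tilde w$. Put $w^*=\beta^*/\tau^2$ and $v=w^*-\tilde w$. Then $v$ is $2s$-sparse, and $\|v\|_2\le2\|\hat w-w^*\|_2=O_P(\sqrt s\rho)$ by Theorem~\ref{thm:upper}.

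The remaining differences $(X_i^{(1)}-X_i^{(0)})/\sqrt2$ are i.i.d.\ $\cN(\mu_d/\sqrt2,\Sigma)$. Draw $y\sim\cN(0,I_{n'})$ with $n'=\lfloor n/8\rfloor$. Up to total variation $o(1)$, (F3) turns these differences into $X=y\mu_d^\top+Z$, where $Z$ has i.i.d.\ $\cN(0,\Sigma)$ rows and is independent of $y$. The rows of $X$ have covariance $\Gamma=\Sigma+\mu_d\mu_d^\top\preceq10I$. Gaussian conditioning gives $y=Xw^*+\epsilon$, with $\epsilon\sim\cN(0,\tau^{-2}I)$ independent of $X$.

Among symmetric matrices of trace one, let $Q$ minimize
\[
\mathcal J(Q)=\sqrt n\,\|Q\|+(s\log p)^{-1/2}\max\big\{|a^\top X^\top QXa|:\ \|a\|_0\le2s,\ \|a\|_2=1\big\}.
\]
Let $r=y-X\tilde w=Xv+\epsilon$. The noise $\epsilon$ is independent of $(X,Q,v)$, and $\|Xv\|_2=O_P(\sqrt n)$. So
\begin{align*}
|r^\top Qr-\tau^{-2}|&\le|v^\top X^\top QXv|+O_P(\|Q\|\,\|Xv\|_2+\|Q\|_F)\\
&=O_P\Big(\mathcal J(Q)\Big\{1+\frac{(s\log p)^{3/2}}n\Big\}\Big).
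\end{align*}
Clip $r^\top Qr$ to the interval $[1/5,1/2]$, which contains $\tau^{-2}$, then invert and subtract one. This estimates $\Delta^2$ at the same rate. It remains to find a feasible $Q_0$ with $\mathcal J(Q_0)=O_P(\sqrt p/n)$.

Let $W=X\Gamma^{-1}X^\top$, $\bar W=W-(\tr W/n')I$, and
\[
Q_0=\frac1{n'}\Big(I-\frac{\tr W}{\|\bar W\|_F^2}\,\bar W\Big).
\]
Then $\tr Q_0=1$ and $\tr(Q_0W)=0$. By (F2), $\|W\|\le Cp$ and $\|\bar W\|\le C\sqrt{np}$ with probability $1-o(1)$. The sum $\sum_{i\ne j}W_{ij}^2$ has mean $n'(n'-1)p$ and variance $O(n^3p^2)$, so $\|\bar W\|_F^2\ge cn^2p$ with probability $1-o(1)$. On these events, $\|Q_0\|\le C\sqrt p\,n^{-3/2}$.

Given $W$, the matrix $A=\Gamma^{-1/2}X^\top Q_0X\Gamma^{-1/2}$ has an orthogonally invariant law. It has trace zero, rank at most $n$, and norm at most $Cp\|Q_0\|$. For a fixed unit vector $e$, the variable $e^\top Ae$ has the law of $g^\top Ag/\|g\|_2^2$, with an independent $g\sim\cN(0,I_p)$. By (F1), $|e^\top Ae|\le C\|Q_0\|\sqrt{nx}$ for $x\le n$, except with probability $2e^{-x}+2e^{-cp}$. Take $x=Cs\log p=o(n)$, and apply this in the directions $\Gamma^{1/2}a$, with $a$ in $1/4$-nets of the unit spheres of all $2s$-dimensional coordinate subspaces. A union bound gives $\mathcal J(Q_0)\le C\sqrt n\|Q_0\|\le C\sqrt p/n$ with probability $1-o(1)$. \qed

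\end{document}
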